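\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\WR}{\mathrm{WR}}

\title{An optimal local approximation algorithm for the weighted MDS problem in anonymous planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No deterministic local algorithm approximates the Minimum Dominating Set (MDS) problem in planar graphs within a factor smaller than $7$. This factor was recently attained using unique identifiers and messages of $O(\log n)$ bits. We attain it in anonymous networks, with only a port numbering and with one-bit messages. Our algorithm also solves the weighted problem. For vertex costs in $\{1,\dots,W\}$ it returns a dominating set of cost at most $7$ times the fractional optimum. It uses messages of $O(1+\log W)$ bits, and its number of rounds depends neither on the graph nor on $W$. We also show that in an anonymous network without port numbers, messages of constant size do not give any constant factor.
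\end{abstract}

\section{Introduction}

A local algorithm stops after a number of rounds that does not depend on the network. The decision of a vertex then depends only on its close surroundings, so a change in the network affects the solution only nearby. Such algorithms differ in what else they require. Some need unique identifiers and some need long messages. It is natural to ask whether these resources improve the quality of the solution.

For several optimisation problems on lift-closed classes of bounded degree, identifiers do not help \cite{GHS13}. Planar graphs are not closed under lifts and have unbounded degree, so this result does not apply to them. Wawrzyniak \cite{W13} showed that the planar MDS problem nevertheless has a local $636$-approximation in anonymous networks, with messages of $O(\log n)$ bits. Since then, the factor for networks with identifiers has been brought down to the optimal value $7$ \cite{ASW26}.

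In this paper we show that the optimal factor needs neither identifiers nor messages that grow with the network. We also show that it remains $7$ when the vertices have arbitrary costs.

\subsection{Related Work}

The study of anonymous networks goes back to Angluin \cite{A80}, and local algorithms are surveyed in \cite{S13}. The first local algorithm for the planar MDS problem, with factor $130$, is due to Lenzen, Pignolet and Wattenhofer \cite{LPW13}. With identifiers and unbounded messages, the factor was improved to $52$ \cite{W14}, to $11+\eps$ \cite{HKOSV}, to $8+\eps$ \cite{W26}, and to $7+\eps$ by Amiri and Siebertz \cite{AS26} and by Picavet \cite{P26}. Hilke, Lenzen and Suomela \cite{HLS14} proved that no deterministic local algorithm has a factor below $7$, even with identifiers and unbounded messages. They also pointed out that tight bounds for anonymous networks were missing. We know of no improvement on the factor of \cite{W13} in that model.

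The closest result is due to Amiri, Siebertz and Wawrzyniak \cite{ASW26}. They obtain exactly $7$ times the fractional optimum for unit costs, in the broadcast $\mathcal{CONGEST}$ model. Their algorithm uses identifiers and messages of $O(\log n)$ bits, and it extends to all proper minor-closed classes. With costs, their framework loses an $\eps$ in the factor and requires the costs to be bounded by a constant. For arbitrary costs, Dory, Ghaffari and Ilchi \cite{DGI22} obtain $7+\eps$ in $O(\eps^{-1}\log\Delta)$ rounds, where $\Delta$ is the maximum degree. We know of no earlier local algorithm with any constant factor for arbitrary costs. One-bit messages are used in \cite{AF26}, but there both the factor and the number of rounds grow with $\Delta$.

Several of our tools come from earlier work. Raising dual variables up to a cap proportional to the cheapest neighbouring cost is the method of \cite{DGI22}, and its analysis by an orientation goes back to \cite{BU17,D19}. Passing to residual costs is the local ratio technique \cite{BE85}. Letting each vertex mark a bounded number of neighbours is used in the sparsifiers of \cite{So18}, and weak colouring numbers were applied to domination in \cite{D13}. The paper \cite{ASW26} already pays for an approximation error with a saving in the analysis, treats regions of degree six separately, and contracts dominated parts of the graph in an edge count. Our argument for the exact factor has the same three features. In our setting, however, the critical regions depend on the costs and cannot be read from the degrees.

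\subsection{Main Results and Organisation}

Let $M$ be a dominating set of minimum cost, and let $\gamma_f(G,c)$ be the fractional optimum, defined in Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph with a port numbering and with costs $c_v\in\{1,\dots,W\}$. The deterministic algorithm \textit{WeightedMds} returns a dominating set $D$ with
\[
c(D)\le 7\gamma_f(G,c)\le 7c(M).
\]
The number of rounds is an absolute constant, and the messages have $O(1+\log W)$ bits. For unit costs, the algorithm can be run in a constant number of rounds with one-bit messages.
\end{theorem}

By \cite{HLS14}, the factor $7$ cannot be improved. The number of rounds is very large and we have not optimised it. Our second result shows that the port numbering is needed for messages of constant size.

\begin{theorem}\label{thm:broadcast}
Fix $\alpha$ and $t$. Consider a deterministic $t$-round algorithm for anonymous networks in which, in each round, a vertex sends the same $b$-bit message to all its neighbours and receives the multiset of their messages. If it is an $\alpha$-approximation of the unweighted MDS problem on all planar graphs with at most $n$ vertices, then $b=\Omega(\log\log n)$.
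\end{theorem}

We first describe the model and the notation. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:analysis} contains its analysis. Theorem~\ref{thm:broadcast} is proved in Section~\ref{sec:ports}, and Section~\ref{sec:concl} concludes the paper.

\subsection{Model and Notation}\label{sec:model}

The network is a finite simple planar graph $G=(V,E)$, and communication is synchronous. A vertex knows its own cost and a numbering of its incident edges, and may send different messages along different edges. It has no identifier and does not know $n$, $\Delta$, $W$ or an embedding. A vertex breaks all ties by its port numbers, placing itself first.

As in \cite{W13}, $N^+_A$ denotes the inclusive neighbourhood of $A\subseteq V$, and $N_A:=N^+_A\setminus A$. We write $N^+_v$ and $N_v$ when $A=\{v\}$. A set $P$ \emph{dominates} $X$ if $X\subseteq N^+_P$. We write $e(A)$ for the number of edges inside $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. For a function $g\ge 0$ on the vertices, put $g(A):=\sum_{v\in A}g_v$. We often use the identity
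\[
g(A)=\int_0^\infty|\{v\in A:g_v>t\}|\,dt .
\]

For costs $c\ge0$, let $\tau_u:=\min_{v\in N^+_u}c_v$, and let $f(u)\in N^+_u$ be a vertex of cost $\tau_u$ chosen by $u$. Thus $\tau_u\le c_v$ whenever $u\in N^+_v$. The \emph{fractional optimum} $\gamma_f(G,c)$ is the minimum of $\sum_v c_vx_v$ over all $x\ge0$ such that $x(N^+_u)\ge1$ for every $u$.

A \emph{packing on $X$} is a function $y\ge0$ that vanishes outside $X$ and satisfies $y(N^+_v)\le c_v$ for every vertex $v$. By weak duality, $y(V)\le\gamma_f(G,c)$, and $y(V)\le c(P)$ for every set $P$ that dominates $X$. We call $\ell_v:=y(N^+_v)$ the \emph{load} of $v$ and $r_v:=c_v-\ell_v$ its \emph{residual cost}.

\section{Optimal approximation in anonymous networks}

\subsection{Algorithm}\label{sec:alg}

The algorithm builds a packing $y\le\tau/7$ together with a set $S$ of vertices whose loads almost reach their costs. Every vertex that is left undominated selects its cheapest dominator. If all these loads were equal to the costs, the method of \cite{DGI22} would give the factor $7$. Two difficulties remain.

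The first is that raising $y$ gradually takes a number of rounds that grows with the degrees. We replace the beginning of this process by the function \textit{Cover}, which finds a dominating set and a packing whose values are within a constant factor. Repeating it on the residual costs makes the residual problem shrink geometrically. After that, a constant number of small increments completes the packing.

The second difficulty is the error caused by the remaining residual costs. We show that the analysis has enough slack to absorb it, except where $S$ is $6$-regular and locally has almost equal costs. There we remove some vertices from $S$. Where nothing is removed, the packing is so uniform that it can be enlarged to pay for the error.

We use the constants
\[
\omega:=135,\quad T:=2\omega+1,\quad K:=72\omega^2+2,\quad \Lambda:=2K+8T+51,\quad C_0:=4T(1+\omega)\Lambda .
\]
The parameter $\beta\le1/12$ is the reciprocal of an integer. It is an absolute constant, which we fix at the end of Section~\ref{sec:analysis}. Put $\eps:=\beta^2$, and let $\nu$ be the least positive integer with $C_0(1-1/C_0)^{\nu-1}\le\eps^2/16$.

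\begin{defi}
Let $V'\subseteq V$. Every vertex of $G$ marks six of its neighbours in $V'$ with the largest values of $\tau$, or all of them if there are fewer. Then $\Top(V')$ is the set of vertices of $V'$ that are marked by all their neighbours. In particular, every vertex has at most six neighbours in $\Top(V')$.
\end{defi}

\begin{defi}
Let $Y\subseteq N^+_v$. If $\tau(Y)<c_v$, the \emph{share} of $v$ in $Y$ is the whole set $Y$. Otherwise it is an inclusion-minimal subset $Y'\subseteq Y$ with $\tau(Y')\ge c_v$, chosen by $v$. In both cases the share has $\tau$-value at most $2c_v$.
\end{defi}

In Algorithm~\ref{alg:main}, $\tau$ and $f$ refer to the input costs, and $r$ refers to the current packing $y$. Inside \textit{Cover} and \textit{Pass}, $\tau$ and $f$ refer to the graph and the costs passed to the function. Each line is executed by all vertices in parallel.

\begin{algorithm}[ht]
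\caption{WeightedMds}\label{alg:main}
\begin{algorithmic}[1]
\State $Z:=\Top(V)$; \ $y_u:=\tau_u/8$ for $u\in Z$, and $y_u:=0$ otherwise
\State form $G'$ by attaching a new leaf $u'$ to every $u\in V\setminus Z$
\State $c'_{u'}:=\tau_u/8$ for every new leaf, and $c'_v:=r_v$ for $v\in V$
\State $(P,y'):=\textit{Saturate}(G',c',V\setminus Z)$; \ $y:=y+y'$ \label{l:sat}
\State $S_1:=(P\cap V)\cup\{f(u):u\in V\setminus N^+_{P\cap V},\ y_u<\tau_u/16\}$; \ $S:=S_1$ \label{l:s1}
\For{$i:=1,\dots,2/\eps$}
  \State $S:=S\cup\{v:r_v\le\eps c_v\}$
  \State $y_u:=\min\{y_u+\eps\tau_u/16,\ \tau_u/7\}$ for every $u\notin N^+_S$ \label{l:raise}
\EndFor
\State $L:=\{v\in S:7y_v\ge\frac{63}{64}c_v\}$; \ $H:=\Top(L)$; \ $F:=\{v\in H:|N_v\cap H|=6\}$
\State for $v\in H$, let $s_v$ be $y_v$ minus the largest integer power of $1+\beta$ not exceeding $y_v$
\For{$g\in\{r,y,s\}$}
  \State every $u\in H$ chooses $\varphi_g(u)\in N^+_u\cap H$ minimising $g$; \ $I_g:=H\setminus\varphi_g(H)$
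\EndFor
\State give $v\in H$ the colour $[v\in I_r]+2[v\in I_y]+4[v\in I_s]\in\{0,\dots,7\}$
\State $I:=\{v\in H: v$ has a neighbour in $H$ of smaller colour and none of larger colour$\}$
\State $S':=S\setminus(I\cap F)$
\State \Return $D:=S'\cup f(V\setminus N^+_{S'})$ \label{l:ret}
\end{algorithmic}
\end{algorithm}

\floatname{algorithm}{Function}
\begin{algorithm}[ht]
\caption{Saturate$(G,c,X)$}
\begin{algorithmic}[1]
\State $y:=0$
\For{$i:=1,\dots,\nu$}
  \State $c^i_v:=c_v-y(N^+_v)$ for every $v$; \ $(P^i,y^i):=\textit{Cover}(G,c^i,X)$; \ $y:=y+y^i$
\EndFor
\State \Return $(P^\nu,y)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Cover$(G,c,X)$}
\begin{algorithmic}[1]
\State $(Q_1,R_1):=\textit{Pass}(G,c,X)$; \ $X_2:=X\setminus N^+_{Q_1}$
\State $(Q_2,R_2):=\textit{Pass}(G,c,X_2)$; \ $X_3:=X_2\setminus N^+_{Q_2}$
\State $Q_3:=\{v:\tau(N^+_v\cap X_3)\ge51c_v\}$; \ $R_3:=X_3\setminus N^+_{Q_3}$
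\State $y_u:=\tau_u/\Lambda$ for $u\in R_1\cup R_2\cup R_3$, and $y_u:=0$ otherwise
\State \Return $(Q_1\cup Q_2\cup Q_3\cup f(R_3),\ y)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Pass$(G,c,X)$}
\begin{algorithmic}[1]
\State every $v$ marks $K$ vertices of $N^+_v\cap X$ with the largest $\tau$, or all if there are fewer
\State $\mu(u):=\{v\in N^+_u:v\text{ did not mark }u\}$; \ $X^*:=\{u\in X:|\mu(u)|\le2\}$
\State every $u\in X^*$ chooses $a(u),b(u)\in N^+_u$, possibly equal,
\Statex \qquad with $\mu(u)\subseteq\{a(u),b(u)\}$ and $c_{a(u)}\le c_{b(u)}$
\State $Q:=\emptyset$; \ $R:=\emptyset$
\For{$i:=1,\dots,T$}
  \State every $v$ takes its share $Y_v$ in $\{u\in X^*\setminus N^+_Q:a(u)=v\}$
  \State every $z$ takes its share $Y'_z$ in $\{u\in\bigcup_vY_v:b(u)=z\}$; \ $R:=R\cup\bigcup_zY'_z$
  \State call $z$ \emph{full} if $\tau(Y'_z)\ge c_z$, and add all full vertices to $Q$
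  \For{every $v$ such that $b(u)$ is not full for any $u\in Y_v$}
    \State add $v$ to $Q$ if $\tau(Y_v)\ge c_v$, and otherwise add $f(Y_v)$ to $Q$ \label{l:pay}
  \EndFor
\EndFor
\State add $a(u)$ to $Q$ for every $u\in X^*\setminus N^+_Q$ \label{l:last}
\State \Return $(Q,R)$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}\label{sec:analysis}

The set $D$ is dominating by step~\ref{l:ret} of Algorithm~\ref{alg:main}. Every line needs a constant number of exchanges between neighbours, and a vertex $u$ simulates its leaf $u'$. No vertex ever has to test whether two messages come from the same distant vertex, so identifiers are not used.

Apart from single-bit flags, the messages contain only current costs and values of $\tau$, $y$ and $r$. The value $s_v$ is computed from $y_v$ by its recipient. All transmitted numbers lie in $[0,W]$ and are integer multiples of $\eps/(112\Lambda^\nu)$, so they have $O(1+\log W)$ bits. For unit costs they have constant length and can be sent bit by bit. It remains to bound $c(D)$.

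We recall some known properties of planar graphs. Given a linear order of the vertices, let $\WR[v]$ be the set of vertices $u$ for which there is a $v$--$u$ path of length at most $4$ whose smallest vertex is $u$. Note that $v\in\WR[v]$.

\begin{lemma}\label{lem:planar}
Let $G$ be a planar graph with $n$ vertices.
\begin{enumerate}
\item[(a)] Every minor of $G$ is planar. The graph $G$ has at most $3n$ edges, and at most $2n$ if it is bipartite.
\item[(b)] $G$ has an orientation with all out-degrees at most $3$ \cite{H65}.
\item[(c)] $G$ has a linear order with $|\WR[v]|\le\omega=135$ for all $v$. This is the case $k=4$ of the bound $\binom{k+2}{2}(2k+1)$ on the weak $k$-colouring number \cite{HOQRS17}.
\end{enumerate}
\end{lemma}

The orientation and the order are used only in the analysis.

\begin{fact}\label{fac:seven}
Let $h,z,p$ be distinct vertices of a planar graph $G$. At most seven common neighbours of $h$ and $z$ are within distance $3$ of $p$ in $G-\{h,z\}$.
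\end{fact}
\begin{proof}
In a breadth-first search tree of $G-\{h,z\}$ rooted at $p$, take the union of the paths from $p$ to these common neighbours. Every leaf of this subtree other than $p$ is a common neighbour. If there were three such leaves, contracting the rest of the subtree would give a $K_{3,3}$ minor. So the subtree is a union of at most two paths of length at most $3$ starting at $p$.
\end{proof}

We begin with the three functions. In Lemmas~\ref{lem:pass}--\ref{lem:sat}, $G$ is any planar graph, $c$ is any non-negative cost function, and $X\subseteq V$ is arbitrary.

\begin{lemma}\label{lem:pass}
The sets returned by \textit{Pass} satisfy $R\subseteq X^*\subseteq N^+_Q$ and
\[
c(Q)\le2T(1+\omega)\,\tau(R),\qquad \tau(N^+_v\cap R)\le(K+4T)c_v\quad\text{for all }v.
\]
\end{lemma}
\begin{proof}
The inclusions are immediate. Let $u\in N^+_v\cap R$. Either $v$ marked $u$, or $v\in\{a(u),b(u)\}$ and $u$ belonged to $Y_v$ or $Y'_v$ in some iteration. The marked vertices contribute at most $Kc_v$, and each of the $2T$ shares contributes at most $2c_v$. This proves the second inequality.

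In one iteration the sets $Y'_z$ are disjoint subsets of $R$, so the full vertices cost at most $\tau(R)$. A vertex that is not full takes the whole set offered to it. Hence $Y_v\subseteq R$ whenever $v$ executes step~\ref{l:pay}, and this step costs at most $\tau(Y_v)$. The sets $Y_v$ are disjoint too. Therefore the set $Q'$ built by the loop costs at most $2T\tau(R)$.

Now let $v=a(u)$ be added in step~\ref{l:last}. Then $v$ never executed step~\ref{l:pay}, since that would have dominated $u$. So in each iteration $i$ there was some $u_i\in Y_v$ for which $z_i:=b(u_i)$ was full. The vertex $u_i$ was undominated before iteration $i$, and $z_i$ joined $Q$ in that iteration. Thus the $u_i$ are pairwise distinct, and so are the $z_i$. Moreover, $c_{z_i}\ge c_v$.

Consider the $T$ walks $v,u_i,z_i$, with repeated vertices omitted. A vertex other than $v$ lies on at most two of them, and the smallest vertex of each walk belongs to $\WR[v]$. Since $T>2\omega$, the vertex $v$ is the smallest on some walk. Then $v\in\WR[z_i]$, and we charge $c_v$ to $z_i$. Each $z\in Q'$ is charged at most $\omega c_z$, so step~\ref{l:last} costs at most $\omega\,c(Q')$.
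\end{proof}

The next lemma shows that little is left after two passes. It is the reason why a constant number of rounds suffices.

\begin{lemma}\label{lem:key}
In \textit{Cover}, $\tau(X_3)\le6c(P)$ for every set $P\supseteq Q_1$ that dominates $X$.
\end{lemma}
\begin{proof}
Fix $t\ge0$ and put
\[
P_t:=\{v\in P:c_v>t\},\qquad Y:=\{u\in X_2:\tau_u>t\},\qquad J:=\{h:|N^+_h\cap Y|\ge K-2\}.
\]
We first show that $|J|\le2|P_t|$. For $h\in J\setminus P_t$ define
\[
\Gamma(h):=\WR[h]\cup\{w\in J\cup P_t:h\in\WR[w]\}.
\]
Every path of length at most $4$ from $h$ to another vertex $w\in J\cup P_t$ contains a vertex of $\Gamma(h)\setminus\{h\}$. Indeed, its smallest vertex is such a vertex unless it equals $h$, and in that case $w\in\Gamma(h)$.

Let $u\in(N^+_h\cap Y)\setminus\Gamma(h)$. In particular, $u\ne h$. Choose $z\in P\cap N^+_u$. Since $c_z\ge\tau_u>t$, we have $z\in P_t$, and so $z\neq h$. Applying the observation above to the path from $h$ through $u$ to $z$, we get $z\in\Gamma(h)$. Hence $z\ne u$. Neither $h$ nor $z$ belongs to $Q_1$, because both dominate $u\in X_2$.

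By Lemma~\ref{lem:pass}, $|\mu(u)|\ge3$ in the first pass, so there is a vertex $j\in\mu(u)\setminus\{h,z\}$. This vertex marked $K$ vertices of $X$, each with $\tau$-value at least $\tau_u>t$. If $j\in J$, put $w:=j$. Otherwise at least three of the vertices marked by $j$ are dominated by $Q_1$. Choose one of them, $u'\notin\{h,z\}$, and choose $w\in Q_1\cap N^+_{u'}$. Then $c_w\ge\tau_{u'}>t$, so $w\in P_t$.

In both cases $G-\{h,z\}$ contains a path of length at most $3$ from $u$ to $w\in J\cup P_t$. Extending it by the edge $hu$, we see that it contains a vertex $p\in\Gamma(h)$. So $u$ is a common neighbour of $h$ and $z$ within distance $3$ of $p$ in $G-\{h,z\}$, for some pair $z,p\in\Gamma(h)$. Fact~\ref{fac:seven} gives
\[
72\omega^2=K-2\le|N^+_h\cap Y|\le|\Gamma(h)|+7|\Gamma(h)|^2\le8|\Gamma(h)|^2 ,
\]
and so $|\Gamma(h)|\ge3\omega$. Summing over $h$ and using Lemma~\ref{lem:planar}(c), we obtain
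\[
3\omega|J\setminus P_t|\le\omega|J\setminus P_t|+\omega|J\cup P_t|=2\omega|J\setminus P_t|+\omega|P_t| .
\]
Thus $|J\setminus P_t|\le|P_t|$, and $|J|\le2|P_t|$.

Now let $u\in X_3$ with $\tau_u>t$. In the second pass, at least three vertices of $N^+_u$ did not mark $u$. Each of them marked $K$ vertices of $Y$, and therefore belongs to $J$. So either $u\in J$, or $u$ has three neighbours in $J$. If there are $k$ vertices of the second kind outside $J$, then $3k\le2(k+|J|)$ by Lemma~\ref{lem:planar}(a). Hence
\[
|\{u\in X_3:\tau_u>t\}|\le3|J|\le6|P_t| .
\]
Integrating over $t$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cover}
\textit{Cover} returns a set $P$ that dominates $X$ and a packing $y$ on $X$ with $c(P)\le C_0\,y(V)$.
\end{lemma}
\begin{proof}
Clearly $P$ dominates $X$, and the sets $R_1,R_2,R_3$ are disjoint. Every vertex $v$ satisfies $\tau(N^+_v\cap R_3)\le51c_v$. Together with Lemma~\ref{lem:pass}, this shows that $y$ is a packing.

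Take the orientation from Lemma~\ref{lem:planar}(b) and consider the sum $\sum_{v\in Q_3}\tau(N^+_v\cap X_3)$. The out-neighbours of $v$ contribute at most $3c_v$. Apart from these terms, each $u\in X_3$ is counted at most four times. Thus $51c(Q_3)\le3c(Q_3)+4\tau(X_3)$, and Lemma~\ref{lem:key} gives $c(Q_3)\le\tau(X_3)/12\le c(P)/2$. Consequently,
\[
c(P)\le2\bigl(c(Q_1)+c(Q_2)+\tau(R_3)\bigr)\le4T(1+\omega)\,\tau(R_1\cup R_2\cup R_3)=C_0\,y(V).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sat}
\textit{Saturate} returns a set $P$ that dominates $X$ and a packing $y$ on $X$ such that
\[
\sum_{v\in P}\bigl(c_v-y(N^+_v)\bigr)\le\frac{\eps^2}{16}\,c(P')
\]
for every set $P'$ that dominates $X$.
\end{lemma}
\begin{proof}
By induction, all the costs $c^i$ are non-negative and $y$ is a packing. Let $\lambda_i$ be the largest value of a packing on $X$ for the costs $c^i$. Adding $y^i$ to a packing for $c^{i+1}$ gives a packing for $c^i$, so $\lambda_{i+1}\le\lambda_i-y^i(V)$. By Lemma~\ref{lem:cover},
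\[
\lambda_i\le c^i(P^i)\le C_0\,y^i(V)\le C_0\lambda_i .
\]
Therefore $\lambda_{i+1}\le(1-1/C_0)\lambda_i$. The sum in the statement is at most
\[
c^\nu(P^\nu)\le C_0\lambda_\nu\le C_0(1-1/C_0)^{\nu-1}\lambda_1 .
\]
It remains to use $\lambda_1\le c(P')$ and the choice of $\nu$.
\end{proof}

We now turn to Algorithm~\ref{alg:main}. From here on, $S$, $y$, $\ell$ and $r$ have their final values. Put
\[
A:=N_S,\qquad U:=V\setminus N^+_S .
\]
All constants hidden in $O(\cdot)$ are absolute and \emph{do not depend on $\beta$}. Recall that $\eps=\beta^2\le1/144$.

\begin{lemma}\label{lem:props}
The following statements hold.
\begin{enumerate}
\item[(a)] $y$ is a packing with $y\le\tau/7$, and $y=\tau/7$ on $U$.
\item[(b)] $y\le\tau/8$ on $N^+_{S_1}$, and $y\ge\tau/16$ on $V\setminus N^+_{S_1}$.
\item[(c)] $r_v\le\eps c_v$ for $v\in S\setminus S_1$, and $r_v>\eps c_v$ for $v\notin S$.
\item[(d)] $r(S_1)\le\eps^2\bigl(c(S_1)+\tau(V\setminus(Z\cup N^+_{S_1}))\bigr)$.
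\end{enumerate}
\end{lemma}
\begin{proof}
Each set $N^+_v$ contains at most seven vertices of $Z$, so the initial function $y$ is a packing. By Lemma~\ref{lem:sat}, $y$ is still a packing after step~\ref{l:sat}. The constraints at the new leaves give $y\le\tau/8$ at that moment. Statement (b) now follows from step~\ref{l:s1}, since vertices of $N^+_{S_1}$ are never raised.

Suppose that $f(u)$ is added in step~\ref{l:s1} because of $u$. Then $u\notin Z$, and the leaf $u'$ belongs to $P$. The residual cost of this leaf exceeds $\tau_u/16$, while $r_{f(u)}\le\tau_u$. So $r(S_1)$ is at most $16$ times the residual cost of $P$ in $G'$. We obtain (d) from Lemma~\ref{lem:sat} with $P':=S_1\cup f(V\setminus(Z\cup N^+_{S_1}))$, because residual costs only decrease later.

In step~\ref{l:raise}, the load of a vertex of $S$ does not change. Every raised vertex $u$ gains at most $\eps\tau_u/16\le\eps y_u$. So the load of $v\notin S$ grows by at most $\eps c_v<r_v$, and $y$ remains a packing. A vertex that stays undominated reaches $\tau_u/7$ after at most $\lceil9/(7\eps)\rceil<2/\eps$ iterations. In particular, the last iteration does not change $y$. This proves (a) and (c).
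\end{proof}

\begin{fact}\label{fac:L}
The set $L$ is disjoint from $N^+_{S_1}$. If $v\in L$ and $u\in N^+_v$, then $c_u\ge\tau_v\ge\frac{63}{64}c_v$. If $v\in F$, then $7y_u\ge\frac{31}{32}c_v$ for all $u\in N^+_v\cap H$, and $y(N^+_v\setminus H)\le c_v/32$.
\end{fact}
\begin{proof}
The first two claims follow from Lemma~\ref{lem:props}(a,b) and the definition of $L$. For the third, $7y_u\ge\frac{63}{64}c_u\ge(\frac{63}{64})^2c_v\ge\frac{31}{32}c_v$. There are seven such vertices $u$, and $\ell_v\le c_v$.
\end{proof}

For every vertex $v$ define
\[
w_v:=\max\Bigl\{\ell_v,\ 7\max_{u\in N^+_v}y_u\Bigr\},\qquad d_v:=w_v-7y_v\ge0 .
\]
Then $\ell_v\le w_v\le c_v$, and $7y_u\le\min\{w_u,w_v\}$ for all $u\in N^+_v$. Put
\[
\rho:=w(S)-\ell(S),\qquad \Psi:=y(A)+\rho+r(S_1).
\]
The next lemma gives the factor $7$. It also shows that the vertices of $A$ pay less than this factor, which is our first source of slack.

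\begin{lemma}\label{lem:orient}
We have $\ell(S)\le7y(S)+\frac{21}{4}y(A)+\frac34\rho$. Moreover, $d(S)=O(\Psi)$ and $c(S\setminus L)=O(\Psi)$.
\end{lemma}
\begin{proof}
Use the orientation from Lemma~\ref{lem:planar}(b) in the sum $\ell(S)=\sum_{v\in S}\sum_{u\in N^+_v}y_u$. The out-neighbours of $v$ contribute at most $\frac37w_v$. In the remaining terms, a vertex of $S$ occurs at most four times and a vertex of $A$ at most three times. Thus
\[
\ell(S)\le4y(S)+3y(A)+\tfrac37\bigl(\ell(S)+\rho\bigr),
\]
which is the first claim. It implies $d(S)=\ell(S)+\rho-7y(S)\le\frac{21}{4}y(A)+\frac74\rho$.

For $v\in S\setminus L$ we have $c_v/64<c_v-7y_v\le d_v+r_v$. If also $v\notin S_1$, then $r_v\le c_v/128$. Hence $c(S\setminus L)\le128(d(S)+r(S_1))$.
\end{proof}

Our next goal is to show that $\Psi$ bounds the cost of all of $S\setminus F$. Let $B:=A\cup(S\setminus L)$. By Lemma~\ref{lem:orient}, $y(B)=O(\Psi)$. For $t\ge0$ put
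\[
L_t:=\{v\in L:w_v>t\},\qquad \kappa_t:=3|L_t|-e(L_t),\qquad \eta_t:=\sum_{v\in L_t}\max\{0,|N_v\cap L_t|-6\}.
\]
By Lemma~\ref{lem:planar}(a), $\kappa_t\ge0$ and
\begin{equation}\label{eq:euler}
e(L_t,Y)\le\kappa_t+3|Y|\qquad\text{for every set $Y$ disjoint from }L_t .
\end{equation}
The same holds after contracting edges outside $L_t$ and deleting parallel edges. Finally, let $L^-$ be the set of vertices of $L$ with at most five neighbours in $L$.

\begin{lemma}\label{lem:euler}
Each of $\int_0^\infty\kappa_t\,dt$, \ $c(L^-)$ and $\int_0^\infty\eta_t\,dt$ is $O(\Psi)$.
\end{lemma}
\begin{proof}
Let $B_t:=\{u\in B:7y_u>t\}$. Every neighbour in $L$ of a vertex of $B_t$ belongs to $L_t$. By \eqref{eq:euler},
\begin{equation}\label{eq:B}
7\sum_{v\in L}y(N_v\cap B)=\int_0^\infty e(L_t,B_t)\,dt\le\int_0^\infty\kappa_t\,dt+21y(B).
\end{equation}
Since $7y_u\le\min\{w_u,w_v\}$ for $u\in N^+_v$, we also have
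\[
7\sum_{v\in L}y(N^+_v\cap L)\le\int_0^\infty\bigl(|L_t|+2e(L_t)\bigr)dt=7w(L)-2\int_0^\infty\kappa_t\,dt .
\]
The two left-hand sides add up to $7\ell(L)\ge7w(L)-7\rho$. Therefore $\int_0^\infty\kappa_t\,dt\le7\rho+21y(B)=O(\Psi)$.

A vertex $v\in L^-$ satisfies $y(N_v\cap B)\ge(1-\eps)c_v-\frac67c_v\ge c_v/8$. So \eqref{eq:B} gives $c(L^-)=O(\Psi)$.

The average degree of $G[L_t]$ is at most $6$, and hence $\eta_t\le\sum_{v\in L_t}\max\{0,6-|N_v\cap L_t|\}$. If $t<7y_v$, then all neighbours of $v$ in $L$ belong to $L_t$. Thus a vertex $v\in L\setminus L^-$ contributes to this sum only when $7y_v\le t<w_v$. It follows that $\int_0^\infty\eta_t\,dt\le6d(L)+6c(L^-)=O(\Psi)$.
\end{proof}

\begin{lemma}\label{lem:top}
We have $c(S\setminus F)=O(\Psi)$ and $r(S_1)=O(\eps^2)(\Psi+\tau(U))$.
\end{lemma}
\begin{proof}
We first bound $c(L\setminus\Top(V'))$ for $V'=L$ and for $V'=V$. Let
\[
Y_t:=\{u\in L\setminus\Top(V'):\tau_u>2t\}.
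\]
By Fact~\ref{fac:L}, $c(L\setminus\Top(V'))\le4\int_0^\infty|Y_t|\,dt$. Every $v\in L$ with $\tau_v>2t$ belongs to $L_t$, because $w_v\ge7y_v\ge\tau_v/2$. In particular, $Y_t\subseteq L_t$. Each $u\in Y_t$ has a neighbour $j$ that did not mark it. This vertex $j$ has at least seven neighbours in $V'$ with $\tau$-value above $2t$. We distinguish two cases.

\emph{Case 1: $j$ has $k\ge7$ neighbours in $L_t$.} If $j\in L_t$, we use $k\le7(k-6)$. If $j\notin L_t$, we use $k\le2(k-3)$ and \eqref{eq:euler}. Summing over all such $j$, we see that this case accounts for at most $7\eta_t+2\kappa_t$ vertices $u$. For $V'=L$ it is the only case, so Lemma~\ref{lem:euler} gives $c(L\setminus H)=O(\Psi)$.

\emph{Case 2: $j$ has at most six neighbours in $L_t$.} Then $j$ has a neighbour $u'\notin L$ with $\tau_{u'}>2t$. Put
\[
V_0:=V\setminus(L\cup N^+_{S_1}),\qquad P_t:=\{v\in V_0:\tau_v>t\}\cup\{v\in S_1:c_v>t\}.
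\]
The set $P_t$ is disjoint from $L$ and dominates $u'$. Let $\Omega_t$ be the union of the components of $G-L_t$ that meet $P_t$, so that $u'\in\Omega_t$. Contracting each of these components and applying \eqref{eq:euler}, we find that at most $\kappa_t+3|P_t|$ vertices of $L_t$ have a neighbour in $\Omega_t$. If $j\notin L_t$, then $j\in\Omega_t$ and $u$ is one of these vertices. If $j\in L_t$, then $j$ is one of them, and it has at most six neighbours in $L_t$. So Case 2 accounts for at most $7(\kappa_t+3|P_t|)$ vertices $u$.

Since $V_0\subseteq U\cup B$ and $y\ge\tau/16$ on $V_0$, we have
\[
\int_0^\infty|P_t|\,dt=\tau(V_0)+c(S_1)\le\tau(U)+16y(B)+c(S\setminus L)=O(\Psi+\tau(U)).
\]
Together with Lemma~\ref{lem:euler}, this gives $c(L\setminus Z)=O(\Psi+\tau(U))$. The set $V\setminus(Z\cup N^+_{S_1})$ is contained in $V_0\cup(L\setminus Z)$, so the bound on $r(S_1)$ follows from Lemma~\ref{lem:props}(d).

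It remains to bound $c(H\setminus F)$. A vertex of $H\setminus F$ either belongs to $L^-$ or has a neighbour in $L\setminus H$. Each vertex of $L\setminus H$ has at most six neighbours in $H$, and their costs are at most $\frac{64}{63}$ times its own. Thus $c(H\setminus F)=O(\Psi)$. Adding $c(S\setminus L)$ and $c(L\setminus H)$ finishes the proof.
\end{proof}

Inside $F$ the only slack is the cost of the removed vertices, which we denote by
\[
\sigma:=c(I\cap F).
\]
We now show that it controls how much $r$, $y$ and $s$ vary on $H$.

\begin{lemma}\label{lem:var}
For each $g\in\{r,y,s\}$ we have $c(I_g)=O(\Psi+\sigma)$ and
\[
\frac16\sum_{uv\in E(G[H])}|g_u-g_v|\le\sum_{u\in H}\bigl(g_u-g_{\varphi_g(u)}\bigr)\le g(I_g).
\]
\end{lemma}
\begin{proof}
The graph $G[H]$ has maximum degree at most six. The difference along an edge is at most $g_u-g_{\varphi_g(u)}$, where $u$ is the endpoint with the larger value. This gives the first inequality. The second holds because $g\ge0$, so that $\sum_{u\in H}g_{\varphi_g(u)}\ge g(\varphi_g(H))$.

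If $v\in I_g$, then $\varphi_g(v)$ is a neighbour of $v$ in $H\setminus I_g$, so the two vertices have different colours. Start from the one with the larger colour, and move to a neighbour in $H$ of larger colour for as long as possible. This walk ends in $I$ after at most six steps. So $v$ is within distance $7$ of $I$ in $G[H]$. Degrees in $G[H]$ are at most six, and adjacent costs differ by a factor of at most $\frac{64}{63}$. Hence $c(I_g)=O(c(I))$. Finally, $c(I)\le\sigma+c(S\setminus F)=O(\Psi+\sigma)$ by Lemma~\ref{lem:top}.
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\rho\le r(S_1)+O(\beta)(\Psi+\sigma)$.
\end{lemma}
\begin{proof}
Every vertex satisfies $w_v-\ell_v\le r_v$. By Lemmas~\ref{lem:props}(c) and~\ref{lem:top}, the vertices of $S\setminus F$ contribute at most $r(S_1)+O(\eps)\Psi$ to $\rho$.

Let $v\in F$. By Fact~\ref{fac:L}, the maximum $\hat y$ of $y$ on $N^+_v$ is attained in $H$. Therefore
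\[
w_v-\ell_v\le\sum_{u\in N^+_v\cap H}(\hat y-y_u)\le7\sum_{u\in N_v\cap H}|y_u-y_v| .
\]
We also have $w_v-\ell_v\le\eps c_v$, and so
\begin{equation}\label{eq:min}
w_v-\ell_v\le7\sum_{u\in N_v\cap H}\min\{\eps c_v,|y_u-y_v|\}.
\end{equation}

We claim that each minimum in \eqref{eq:min} is at most $|s_u-s_v|+32\beta\delta$, where $\delta:=|y_u-y_v|$. Let $p$ be the power of $1+\beta$ with $p\le\min\{y_u,y_v\}<(1+\beta)p$. By Fact~\ref{fac:L}, $\min\{y_u,y_v\}\ge c_v/8$, so $p\ge c_v/16$.
\begin{itemize}
\item If $\delta>\beta p/2$, then $\eps c_v=\beta^2c_v\le32\beta\delta$.
\item If $\delta\le\beta p/2$, then the larger value lies in $[p,(1+\beta)p)$ or in $[(1+\beta)p,(1+\beta)^2p)$. Accordingly, $|s_u-s_v|$ equals $\delta$ or $\beta p-\delta$, and both are at least $\delta$.
\end{itemize}
This proves the claim.

Sum \eqref{eq:min} over $v\in F$ and apply Lemma~\ref{lem:var}. Since $s\le\beta c$ and $y\le c$, the vertices of $F$ contribute
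\[
O\bigl(s(I_s)+\beta\,y(I_y)\bigr)=O(\beta)(\Psi+\sigma).\qedhere
\]
\end{proof}

To pay for the residual costs on $F$, we enlarge the packing. This is done only in the analysis. Define
\[
q_u:=\tfrac17\min\{r_v:v\in N^+_u\cap S\}\quad(u\in F),\qquad
y^*_u:=\begin{cases}y_u+q_u&\text{if }u\in F,\\ (1+\eps/8)\,y_u&\text{if }u\in U,\\ y_u&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:star}
The function $y^*$ is a packing, and $r(F)\le7q(F)+O(\eps)(\Psi+\sigma)$.
\end{lemma}
\begin{proof}
If $v\in S$, then $N^+_v$ contains no vertex of $U$ and at most seven vertices of $F$. Each of them gains at most $r_v/7$, so the constraint at $v$ holds.

If $v\notin S$, then $N^+_v$ contains at most six vertices $u\in F$. By Fact~\ref{fac:L}, each of them gains $q_u\le r_u/7\le\eps c_u/7\le\frac{64}{441}\eps c_v$. Together they gain at most $\frac{384}{441}\eps c_v<\frac78\eps c_v$. The vertices of $U\cap N^+_v$ gain at most $\eps c_v/8$. Since $r_v>\eps c_v$, the constraint at $v$ holds again.

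If $u\in F$ has no neighbour in $S\setminus H$, then $7q_u=r_{\varphi_r(u)}$. By Lemma~\ref{lem:var}, the sum of $r_u-7q_u$ over these vertices is at most $r(I_r)\le\eps c(I_r)=O(\eps)(\Psi+\sigma)$. Every other $u\in F$ satisfies $r_u\le\eps c_u\le8\eps y_u$. The total $y$-value of those vertices is at most $\ell(S\setminus H)\le c(S\setminus F)=O(\Psi)$.
\end{proof}

\begin{lemma}\label{lem:drop}
We have $c(D)\le c(S)+\tau(U)-\sigma/2$.
\end{lemma}
\begin{proof}
A vertex of $I$ has a neighbour in $H$ of smaller colour, and that neighbour is not in $I$. So $S'$ dominates $H$. It also contains $S_1$, by Fact~\ref{fac:L}. Hence a vertex outside $U$ that is not dominated by $S'$ lies in $N^+_v\setminus(H\cup N^+_{S_1})$ for some $v\in I\cap F$. By Lemma~\ref{lem:props}(b) and Fact~\ref{fac:L}, this set has $\tau$-value at most $16\cdot c_v/32=c_v/2$. Therefore $c(D)\le(c(S)-\sigma)+\tau(U)+\sigma/2$.
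\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on the rounds and the messages were shown at the beginning of this section. By Lemma~\ref{lem:props}(a),
\[
7y^*(V)=7y(S)+7y(A)+7q(F)+(1+\eps/8)\,\tau(U).
\]
By Lemmas~\ref{lem:drop}, \ref{lem:orient} and~\ref{lem:props}(c),
\[
c(D)\le7y(S)+\tfrac{21}{4}y(A)+\tfrac34\rho+r(S_1)+\eps c(S\setminus F)+r(F)+\tau(U)-\sigma/2 .
\]
Subtracting, and using Lemmas~\ref{lem:top}, \ref{lem:rho} and~\ref{lem:star}, we obtain
\begin{equation}\label{eq:final}
7y^*(V)-c(D)\ge\tfrac74y(A)+\tfrac12\sigma+\tfrac{\eps}{8}\tau(U)-O(\beta)(\Psi+\sigma)-O(\eps^2)\,\tau(U).
\end{equation}
Lemmas~\ref{lem:top} and~\ref{lem:rho} also give
\[
\Psi=y(A)+\rho+r(S_1)\le y(A)+O(\beta)(\Psi+\sigma)+O(\eps^2)\,\tau(U).
\]
So for sufficiently small $\beta$ we have $\Psi\le2y(A)+O(\beta)\sigma+O(\eps^2)\tau(U)$. Substituting this in \eqref{eq:final} yields
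\[
7y^*(V)-c(D)\ge\bigl(\tfrac74-O(\beta)\bigr)y(A)+\bigl(\tfrac12-O(\beta)\bigr)\sigma+\eps\bigl(\tfrac18-O(\eps)\bigr)\tau(U).
\]
The hidden constants are absolute, so we can fix $\beta$ such that all three coefficients are positive. Since $y^*$ is a packing, $c(D)\le7y^*(V)\le7\gamma_f(G,c)$.
\end{proof}

\subsection{Networks without port numbers}\label{sec:ports}

Our algorithm uses the port numbers to single out a few of many neighbours that look alike. We show that with short messages this cannot be avoided.

\begin{proof}[Proof of Theorem~\ref{thm:broadcast}]
Let $G(k,p)$ be the planar graph with two \emph{hubs} and $k$ pairs of \emph{poles}, defined as follows. The first hub is adjacent to the first pole of every pair, and the second hub to the second pole. The poles of each pair have $p$ common neighbours of degree two, called \emph{middle vertices}.

The \emph{transcript} of a vertex consists of its $t$ messages and its output bit. By symmetry, all vertices of the same kind in $G(k,p)$ have the same transcript. So there are at most $\theta:=2^{3(tb+1)}$ possible triples of transcripts.

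Fix an integer $m>2\alpha$ and suppose that $n\ge5m^\theta$. Two of the graphs $G(m^i,m^{\theta-i})$, $0\le i\le\theta$, have the same triple. Write them as $G(k,ph)$ and $G(kh,p)$, where $h\ge m$. The middle vertices are dominated, so the common output bit is $1$ for the poles or for the middle vertices.

Build a graph $G^*$ with one hub adjacent to $k$ \emph{big} poles and a second hub adjacent to $kh$ \emph{small} poles. Assign $h$ small poles to each big pole, and join each small pole to its big pole through $p$ middle vertices. This graph is series-parallel, and hence planar. Like the two graphs above, it has at most $5m^\theta$ vertices.

The first hub and the big poles have the same numbers of neighbours of each kind as in $G(k,ph)$. The second hub and the small poles have the same numbers as in $G(kh,p)$. Every middle vertex is adjacent to two poles. By induction on the rounds, each vertex of $G^*$ produces the common transcript of its kind.

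The algorithm therefore selects at least $kh$ vertices of $G^*$. But the big poles and the second hub form a dominating set of size $k+1\le2k$. The factor is at least $h/2>\alpha$, a contradiction. Thus $n<5m^\theta$, which gives $b=\Omega(\log\log n)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the best factor of a deterministic local algorithm for the planar MDS problem is exactly $7$ in the port numbering model, even with one-bit messages. So unique identifiers and long messages give no advantage for this problem. The same factor holds for arbitrary costs, in a number of rounds independent of the costs.

Some questions remain. Our number of rounds is enormous, and it would be interesting to find the least number that allows the factor $7$. We do not know whether $O(\log W)$ bits per message are needed in the weighted case. Finally, Lemma~\ref{lem:key} relies on the absence of a $K_{3,3}$ minor, and we leave open whether the results extend to all proper minor-closed classes, as those of \cite{ASW26} do.

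\end{document}
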